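# A short proof of the Wold-type decomposition for norm-increasing 3-concave weighted shifts on directed trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kujur proved that every norm-increasing 3-concave weighted shift on a directed tree admits a Wold-type decomposition. We give a short proof that uses only elementary Hilbert space theory and no computation with weights. It applies to every norm-increasing 3-concave operator $T$ for which $T^*T$ commutes with $T^{*2}T^2$. We also give a short direct proof of Kujur's companion theorem, that the decomposition can fail on a tree at every order $m\ge4$.

## 1. Known results and what is new

Let $T$ be a bounded operator on a complex Hilbert space $H$. Put
$$
H_\infty=\bigcap_{n\ge0}T^nH,\qquad [\ker T^*]=\overline{\operatorname{span}}\,\{T^ne: e\in\ker T^*,\ n\ge0\}.
$$
Following Shimorin [7], $T$ *admits a Wold-type decomposition* if $H_\infty$ reduces $T$, the restriction $T|_{H_\infty}$ is unitary, and $H=H_\infty\oplus[\ker T^*]$. The operator is *analytic* if $H_\infty=\{0\}$, and *norm-increasing* if $T^*T\ge I$. It is *$m$-concave* if
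$$
\sum_{j=0}^m(-1)^{m-j}\binom mjT^{*j}T^j\le0,
$$
and an *$m$-isometry* if equality holds.

In a directed tree with vertex set $V$, each vertex $v$ other than the root (if there is one) has exactly one parent, $\operatorname{par}v$. The *weighted shift* with complex weights $\lambda_v$ acts on $\ell^2(V)$ by $(Sh)(v)=\lambda_vh(\operatorname{par}v)$, with value $0$ at the root [4].

Building on Richter [6], Shimorin proved that 2-concave operators admit a Wold-type decomposition. He asked whether the same holds for norm-increasing $m$-concave operators with $m\ge3$ [7, p. 185]. The two main theorems of Kujur [5] settle this for shifts on trees.

**Theorem 1 (Kujur).** *Every bounded, norm-increasing, 3-concave weighted shift with complex weights on a directed tree admits a Wold-type decomposition.*

**Theorem 2 (Kujur).** *On the rootless quasi-Brownian tree of valency 2 there is a family of analytic, norm-increasing weighted shifts with positive weights that admit no Wold-type decomposition. They are $m$-isometries, and hence $m$-concave, for every $m\ge4$.*

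Suciu [8, Theorem 2.2] has since proved the decomposition for norm-increasing 3-concave operators with $\dim\ker T^*<\infty$. This does not cover trees with infinitely many branching vertices. He also constructed an analytic norm-increasing 3-isometry without the decomposition [8, Proposition 3.1], so Theorem 1 does not extend to all operators. (A 3-isometric counterexample on a tree was announced in the preprint [2]. The authors' later paper [1] leaves the question open, and Theorem 1 excludes such an example.)

The only previous proof of Theorem 1 that I know is in [5, §3]. It reduces to positive weights by decomposing the tree, and quotes the rooted case. For rootless trees it uses a theorem of Chavan and Trivedi [1] on balanced shifts to show that $S$ is analytic or isometric. It then bounds a subsequence of $S^nL^ne_u$, where $L=(S^*S)^{-1}S^*$ and $e_u$ is a basis vector. That bound requires a lemma on Cesàro means and three groups of estimates for products of weights and sums over siblings.

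**What is new.** We replace all of these steps by one short argument, which proves a stronger statement.

**Theorem 3.** *Let $T$ be bounded, norm-increasing and 3-concave. If $T^*T$ commutes with $T^{*2}T^2$, then $T$ admits a Wold-type decomposition.*

**Theorem 3 implies Theorem 1.** The vector $S^ne_u$ is supported on the vertices whose $n$-th parent is $u$. For distinct $u$ these sets are disjoint. Hence every $S^{*n}S^n$ is diagonal in the standard basis $(e_u)$, and diagonal operators commute. ∎

The idea behind Theorem 3 is to follow the orbit $T^{*n}f$ of a vector $f\perp[\ker T^*]$. This orbit stays in the range of $T$, which makes the necessary estimates immediate.

Section 2 proves Theorem 3. Section 3 proves Theorem 2 without the classification of 4-isometries or the results of [1] used in [5]. Neither proof relies on a result from the references.

## 2. Proof of Theorem 3

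Write $X[x]=\langle Xx,x\rangle$, and set
$$
A=T^*T-I,\qquad B=T^{*2}T^2-2T^*T+I .
$$
By hypothesis $A\ge0$, $AB=BA$, and
$$
\|Tx\|^2=\|x\|^2+A[x],\qquad A[Tx]=A[x]+B[x],\qquad B[Tx]\le B[x]. \tag{1}
$$
The last inequality is 3-concavity. Iterating gives $0\le A[T^nx]\le A[x]+nB[x]$ for all $n$. Hence $B\ge0$, and summing gives
$$
\|T^nx\|^2\le\|x\|^2+nA[x]+n^2B[x]. \tag{2}
$$
Since $T$ is norm-increasing, each $T^n$ is injective with closed range.

**Step 1: the unitary part.** Let $x\in H_\infty$ and write $x=T^nx_n$. By injectivity, $Tx_{n+1}=x_n$, so $x_n\in H_\infty$. By (1),
$$
A[x]=A[x_n]+\sum_{k=1}^nB[x_k]\ge nB[x]\qquad\text{for all }n.
$$
Thus $B[\,\cdot\,]$ vanishes on $H_\infty$. Consequently $A[x_n]=A[x]$ for all $n$, and $\|x\|^2=\|x_n\|^2+nA[x]$. This forces $A[x]=0$, so $Ax=0$.

Therefore $T^*T=I$ on $H_\infty$, and $T^*x=T^*Tx_1=x_1\in H_\infty$. So $H_\infty$ reduces $T$ to a unitary operator. Being $T^*$-invariant and orthogonal to $\ker T^*$, it is orthogonal to $[\ker T^*]$.

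It remains to rule out a vector $f\ne0$ orthogonal to both $H_\infty$ and $[\ker T^*]$. Suppose that there is one.

**Step 2: three inequalities.** Put
$$
f_n=T^{*n}f,\qquad s_n=\|f_n\|^2,\qquad a_n=A[f_n],\qquad b_n=B[f_n],\qquad K=\|T\|^2 .
$$
We claim that
$$
b_n\le a_n,\qquad b_n\le b_{n+1},\qquad a_{n+1}\le K(s_{n+1}-s_n). \tag{3}
$$
Since $f\perp T^n\ker T^*$, we have $f_n\perp\ker T^*$. So $f_n=Tg$ for some $g$, and then $f_{n+1}=(I+A)g$. By (1),
$$
b_n\le B[g]\le A[Tg]=a_n .
$$
Since $A$ and $B$ are commuting positive operators, $B\le(I+A)B(I+A)$. Hence $b_n\le B[g]\le b_{n+1}$. Finally, $I+A\le KI$ gives
$$
a_{n+1}=\langle A(I+A)^2g,g\rangle\le K\langle A(I+A)g,g\rangle=K\bigl(\|(I+A)g\|^2-\|Tg\|^2\bigr).
$$
This proves (3).

In particular, $(s_n)$ is nondecreasing and $s_n\ge s_0>0$. Telescoping yields
$$
\sum_{n>N}\frac{a_n}{s_n^2}\le K\sum_{n>N}\Bigl(\frac1{s_{n-1}}-\frac1{s_n}\Bigr)\le\frac K{s_N}\qquad(N\ge0). \tag{4}
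$$

**Step 3: the contradiction.** Let $P_n$ be the orthogonal projection onto $T^nH$. These spaces decrease to $H_\infty$, and $f\perp H_\infty$, so $P_nf\to0$. Moreover,
$$
s_n=\langle T^nf_n,f\rangle\le\|T^nf_n\|\,\|P_nf\| .
$$
Hence $\|T^nf_n\|/s_n\to\infty$. Since $1/s_n$ is bounded, (2) gives
$$
\frac{na_n+n^2b_n}{s_n^2}\longrightarrow\infty. \tag{5}
$$

If every $b_n$ is zero, then (5) gives $a_n/s_n^2\ge1/n$ for large $n$. This contradicts (4).

Otherwise $b_p>0$ for some $p$. By (3), $Ks_N\ge(N-p)b_p$ for $N>p$, so $N/s_N$ is bounded. On the other hand, (5) and $b_n\le a_n$ give $n^2a_n/s_n^2\to\infty$. Then (4) implies
$$
\frac{KN}{s_N}\ \ge\ N\sum_{n=N+1}^{2N}\frac{a_n}{s_n^2}\ \ge\ \frac14\min_{N<n\le2N}\frac{n^2a_n}{s_n^2}\longrightarrow\infty,
$$
again a contradiction. This proves Theorem 3, and with it Theorem 1. ∎

## 3. Proof of Theorem 2

We use Kujur's examples, which belong to a class introduced by Chavan and Trivedi [1]. Writing them as composition operators lets us check every property directly.

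The rootless quasi-Brownian tree of valency 2 has vertex set $V=\{(n,k):n\in\mathbb Z_{\ge0},\ k\in\mathbb Z\}$, with
$$
\operatorname{par}(0,k)=(0,k+1),\qquad \operatorname{par}(n,k)=(n-1,k)\quad(n\ge1).
$$
Fix $\alpha>1$ and $\gamma>0$, and let $q(n)=1+\alpha(n-1)+\gamma(n-1)^2$. One example is $q(n)=n^2$. Give the vertices the masses
$$
\mu(n,k)=\begin{cases}\max(k,1),&n=0,\\ q(n),&n\ge1,\ k\ne2,\\ q(n)-(n-1),&n\ge1,\ k=2.\end{cases}
$$
All masses are at least $1$. Define $Ch=h\circ\operatorname{par}$ on $L^2(V,\mu)$. The unitary $h\mapsto\sqrt\mu\,h$ onto $\ell^2(V)$ turns $C$ into the weighted shift with positive weights $\sqrt{\mu(v)/\mu(\operatorname{par}v)}$.

**$C$ is a norm-increasing $m$-isometry for every $m\ge4$.** We have
$$
\|C^jh\|^2=\sum_{v\in V}|h(v)|^2M_v(j),\qquad M_v(j)=\mu\bigl(\operatorname{par}^{-j}\{v\}\bigr).
$$
If $v=(n,k)$ with $n\ge1$, then $M_v(j)=\mu(n+j,k)$ is an increasing quadratic polynomial in $j\ge0$. For $v=(0,k)$,
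$$
\operatorname{par}^{-j}\{v\}=\{(i,k-j+i):0\le i\le j\}. \tag{6}
$$
The vertex with $i=0$ has mass $\max(k-j,1)$. The set (6) meets the exceptional ray $\{(n,2):n\ge1\}$ exactly when $2\le k\le j+1$, and the mass subtracted there is $j+1-k$. Therefore
$$
M_{(0,k)}(j)=\sum_{i=1}^jq(i)+\begin{cases}1,&k\le1,\\ k-j,&k\ge2,\end{cases}
$$
which is a cubic polynomial in $j$.

The ratio $M_v(1)/M_v(0)$ equals $1$ or $2$ when $v=(0,k)$. At every other vertex it is a ratio of consecutive values of one of two fixed increasing quadratics. These ratios are bounded and at least $1$, so $C$ is bounded and norm-increasing. Every $M_v$ has degree at most $3$, so its $m$-th difference vanishes for $m\ge4$. Thus $C$ is an $m$-isometry for all such $m$.

**$C$ is analytic.** The sets $G_k=\{(i,k+i):i\ge0\}$ partition $V$. By (6), a function in the range of $C^j$ is constant on the first $j+1$ points of each $G_k$. A function in all these ranges is therefore constant on each $G_k$. Since $\mu(G_k)=\infty$, it is zero.

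**$[\ker C^*]$ is a proper subspace.** For $k\ge2$, let $F_k$ vanish off $G_k$, and put
$$
F_k(0,k)=1,\qquad F_k(i,k+i)=1/q(i)\quad(i\ge1).
$$
Then $\|F_k\|^2=k+\sum_{i\ge1}1/q(i)<\infty$, and
$$
\langle h,F_k\rangle=k\,h(0,k)+\sum_{i\ge1}h(i,k+i).
$$
Substituting $Ch$ for $h$ gives $\langle Ch,F_k\rangle=\langle h,F_{k+1}\rangle$.

Let $E_k$ vanish off $G_{k+1}$, with $E_k(i,k+1+i)=1/q(i+1)$ for $i\ge0$. Then $0\le E_k\le F_{k+1}$, so $E_k\in L^2(V,\mu)$. Since $q(1)=1$, we have $CE_k=F_k$. Hence, for $e\in\ker C^*$ and $j\ge0$,
$$
\langle C^je,F_2\rangle=\langle e,F_{j+2}\rangle=\langle e,CE_{j+2}\rangle=0 .
$$
So the nonzero vector $F_2$ is orthogonal to $[\ker C^*]$. Since $C$ is analytic, it admits no Wold-type decomposition. ∎

## 4. Scope and credit

**The commutation hypothesis.** It was used only to obtain $B\le(I+A)B(I+A)$, so Theorem 3 holds with that inequality in its place. By Suciu's example [8, Proposition 3.1], the hypothesis cannot simply be omitted.

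**Further operators covered.** Theorem 3 applies to norm-increasing 3-concave operators that are *half-centered* in the sense of Giselsson [3], meaning that all the $T^{*n}T^n$ commute. Bounded weighted composition operators on $L^2$ of a $\sigma$-finite measure are half-centered, because each $T^{*n}T^n$ is a multiplication operator.

**Sources of ideas.**

- The growth bound (2) and the positivity of $B$ are standard.
- Step 1 reproves the case $m=3$ of Shimorin's [7, Proposition 3.4].
- Comparing a convergent series with the growth of $\|T^nx\|$ goes back to Richter [6].
- The monotonicity of $(b_n)$, the split according to whether it vanishes, and the telescoping of reciprocals have counterparts in Kujur's estimates along the ancestors of a vertex [5, §3]. The simplification comes from applying these ideas to $T^{*n}f$ instead of $L^ne_u$.
- In other coordinates, the vectors $F_k$ are of the type that Chavan and Trivedi use to describe the hyper-range of the Cauchy dual [1, 2].
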